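# A moment map proof of the correspondence between descent equations and the first Kashiwara–Vergne equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev, Naef, Xu and Zhu classified the universal solutions of the descent equations for the second Chern class in terms of solutions of the first Kashiwara–Vergne equation. We give a short, self-contained proof. A single linear operator, contraction with infinitesimal conjugation, turns the middle descent equation into the Kashiwara–Vergne equation. No associators or spectral sequences are needed.

## 1. The theorem

We use Kontsevich's calculus [6], as in [1], over a field $k$ of characteristic zero.

**Forms.** Let $L_n$ be the free graded Lie algebra on $A,\ dA,\ x_i,\ dx_i$ $(1\le i\le n)$, of degrees $1,2,0,1$, with the evident differential $d$. Let $\Omega_n$ be spanned by bilinear symbols $\langle a,b\rangle$, with $a,b\in L_n$, subject to
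$$\langle a,b\rangle=(-1)^{|a||b|}\langle b,a\rangle,\qquad \langle a,[b,z]\rangle=\langle [a,b],z\rangle .$$
Both spaces are completed with respect to *weight*, the number of letters. Superscripts denote degree, so $L_n^0$ is the free Lie algebra on the $x_i$. Dots denote terms of higher weight.

Homomorphisms and derivations act on forms with Koszul signs. By the second relation, inner derivations act by zero and conjugations act trivially. An element is *$A$-free* if it involves neither $A$ nor $dA$. Let $E\subset\Omega^1_2$ be the space of $A$-free 1-forms.

Let $\varepsilon$ be the derivation with $dA\mapsto A$, $dx_i\mapsto x_i$ and $A,x_i\mapsto0$. In weight $m$ we have $d\varepsilon+\varepsilon d=m$, and we put $h=\varepsilon/m$. This gives the Poincaré lemma:

**(P)** *In $L_n$ and in $\Omega_n$, every closed $\alpha$ equals $dh\alpha$. In particular, $d$ is injective in degree $0$.*

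**Descent.** Define homomorphisms $\Delta_0,\dots,\Delta_{n+1}:L_n\to L_{n+1}$, commuting with $d$, as follows.

- $\Delta_0$ sends $A\mapsto e^{-x_1}Ae^{x_1}+e^{-x_1}de^{x_1}$ and $x_j\mapsto x_{j+1}$.
- For $i\geq1$, $\Delta_i$ fixes $A$. It sends $x_j$ to $x_j$ if $j<i$, to $\log(e^{x_j}e^{x_{j+1}})$ if $j=i$, and to $x_{j+1}$ if $j>i$.

On both $L_\bullet$ and $\Omega_\bullet$, the operator $\Delta=\sum(-1)^i\Delta_i$ commutes with $d$ and has square zero. Put $D=d+(-1)^p\Delta$ on $p$-forms, and
$$F=dA+\tfrac12[A,A],\qquad \theta_i=(de^{x_i})e^{-x_i},\qquad \eta=\tfrac16\langle\theta_1,[\theta_1,\theta_1]\rangle,$$
$$\mathrm{CS}=\langle A,dA\rangle+\tfrac13\langle A,[A,A]\rangle\in\Omega_0^3,\qquad \mathrm{WZ}=\langle A,\theta_1\rangle-h\eta\in\Omega_1^2 .$$
A *primitive* of $\frac12\langle F,F\rangle$ is a sum $\omega=\omega_3+\omega_2+\omega_1+\omega_0$, with $\omega_p\in\Omega^p_{3-p}$, such that $D\omega=\frac12\langle F,F\rangle$. Explicitly,
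$$d\omega_3=\tfrac12\langle F,F\rangle,\quad d\omega_2=\Delta\omega_3,\quad d\omega_1=-\Delta\omega_2,\quad d\omega_0=\Delta\omega_1,\quad \Delta\omega_0=0. \tag{1}$$

**Tangential automorphisms.** A pair $u=(u_1,u_2)\in (L_2^0)^2$ acts on $A$-free elements by the derivation $u.x_i=[x_i,u_i]$, extended to commute with $d$. The elements of the group $\mathrm{TAut}_2$ are the formal exponentials $e^u$, one for each pair $u$. The cocycle $C:\mathrm{TAut}_2\to E$ of [1] is
$$C(e^u)=\sum_{j\ge0}\frac{u^j.c(u)}{(j+1)!},\qquad c(u)=\langle x_1,du_1\rangle+\langle x_2,du_2\rangle. \tag{2}$$
The solution set of the first Kashiwara–Vergne equation is
$$S=\{g\in \mathrm{TAut}_2:\ g(x_1+x_2)=\log(e^{x_1}e^{x_2})\}.$$

**Theorem** (the main, final theorem of [1]).

**(a)** *The primitives of $\frac12\langle F,F\rangle$ correspond bijectively to pairs $(g,s)\in S\times k$, through*
$$\omega_3=\tfrac12\mathrm{CS},\qquad \omega_2=\tfrac12\mathrm{WZ}+s\,d\langle A,x_1\rangle,$$
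$$\omega_1=-C(g)-s\,\Delta\langle A,x_1\rangle,\qquad \omega_0=-h\Delta C(g).$$

**(b)** *There are $\Delta$-cocycles $\phi=\langle x_1,[x_2,x_3]\rangle+\cdots$ in $\Omega_3^0$. They all have the same class, which is a basis of $H^3(\Omega^0_\bullet,\Delta)$. Every primitive satisfies $[\omega_0]=-\frac1{12}[\phi]$.*

*A sign convention.* The action $u.x_i=[x_i,u_i]$ is that of [3]. It is also the one used in the final proof of [1], where an element of $S$ has leading term $\frac12(x_2,0)$. The definition printed earlier in [1] reads $[u_i,x_i]$. The substitution $u\mapsto-u$ passes to that convention and replaces $C$ by $-C$.

## 2. Previous work and what is new

The only proof I know of is the original one [1]. It starts from $\omega_1$ and climbs up the double complex, in four stages.

1. It computes the $\Delta$-cohomology in form degrees $0$ to $3$, using the Eilenberg–Zilber theorem, a cubical lemma and spectral sequences.
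2. It attaches an associator $\Phi_g$ to $g\in S$. It then deduces $d\Delta C(g)=0$ from the cocycle identity, the naturality of $C$, and a lemma of Drinfeld.
3. It obtains $\frac1{12}$ from the quadratic term of a Drinfeld associator, using [3].
4. It proves surjectivity using the torsor structure of $S$, starting from a known solution.

The proof below replaces this route by two identities for one operator $\mu$:
$$\mu\, C(g)=g(x_1+x_2)-x_1-x_2,\qquad \mu\big(\tfrac12h\Delta\mathrm{WZ}\big)=\log(e^{x_1}e^{x_2})-x_1-x_2 .$$
They show directly that the third equation of (1) is equivalent to the Kashiwara–Vergne equation. Part (a) then needs no computation of $\Delta$-cohomology. In part (b), the constant $\frac1{12}$ comes from the term $\frac12[x_1,x_2]$ of the Campbell–Hausdorff series. We never use associators, the group law of $\mathrm{TAut}_2$ or the cocycle identity, and $S\ne\emptyset$ is a consequence rather than an input.

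What is new is this proof. Its ingredients have the following precedents.

- For a quadratic Lie algebra, Alekseev and Meinrenken [2] showed that the 2-form $\frac12\Delta\mathrm{WZ}$ has moment map $\log(e^{x_1}e^{x_2})-x_1-x_2$. They used Moser's trick to obtain a Kashiwara–Vergne solution from it. Our second identity is the universal version of their formula. We derive it by extending $\mu$ to the connection $A$, so that it commutes with $\Delta$.
- On $A$-free forms, $\mu$ is the contraction used by Naef [7], who proved that universal Poisson structures are determined by their moment maps. The associative version is in [4].
- Lemma 2 is Drinfeld's lemma [5]. The bijectivity argument in Lemma 3 follows [1]. Lemma 4 is classical. Lemma 6 is the well-known cube argument, which [8] attributes to Drinfeld.

All the lemmas are proved below.

## 3. The operator $\mu$

We need one elementary fact, valid for any set of free generators.

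**(L)** *A form in which a generator $t$ occurs exactly once equals $\langle t,a\rangle$ for a unique Lie series $a$ in the other generators.*

For existence, move brackets across the pairing until $t$ stands alone. For uniqueness, note that $\langle a,b\rangle\mapsto ab$ is a well-defined map to the free associative algebra modulo graded commutators. There the class of $ta$ determines $a$, because a cyclic word containing $t$ once can be cut open at $t$.

Now adjoin a generator $t$ of degree $0$, with $dt=0$ and $\Delta_it=t$. Define a derivation $\iota$ of degree $-1$ by
$$\iota t=\iota x_i=0,\qquad \iota\, dx_i=[x_i,t],\qquad \iota A=t,\qquad \iota\, dA=[A,t].$$
By (L), the formula $\iota\alpha=\langle t,\mu\alpha\rangle$ defines a linear map $\mu:\Omega_n^p\to L_n^{p-1}$. It lowers weight by at most one.

**Lemma 1.** *We have $\mu d=-d\mu$ and $\mu\Delta=\Delta\mu$. Moreover,*
$$\mu\,\mathrm{CS}=dA,\qquad \mu\langle a,db\rangle=[a,b]\quad(a,b\in L_n^0).$$

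*Proof.* The identity $d\iota+\iota d=[\,\cdot\,,t]$ holds on generators, hence everywhere. This inner derivation kills forms, so $\mu d=-d\mu$.

By the same identity, the subalgebra on which $\iota\Delta_i=\Delta_i\iota$ is stable under $d$. It contains $t$ and the $x_j$, where both sides vanish. It also contains $A$: this is clear for $i\geq1$, and
$$\iota\Delta_0A=e^{-x_1}te^{x_1}+e^{-x_1}[e^{x_1},t]=t .$$
So it is the whole algebra, and $\mu\Delta=\Delta\mu$.

Next, $\iota F=[A,t]+[t,A]=0$. Writing $\mathrm{CS}=\langle A,F\rangle-\frac16\langle A,[A,A]\rangle$, we get
$$\iota\,\mathrm{CS}=\langle t,F\rangle-\tfrac12\langle t,[A,A]\rangle=\langle t,dA\rangle .$$
Finally, $\iota\langle a,db\rangle=\langle a,[b,t]\rangle=\langle t,[a,b]\rangle$. ∎

**Lemma 2.** *The kernel of $\mu$ on $E$ is $d\Omega_2^0$.*

*Proof.* Exact 1-forms lie in the kernel, since $\mu$ vanishes in degree $0$. For the converse we may work with polynomials, as $\mu$ preserves weight on $E$.

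For $a,b\in L^0_2$, let $\kappa(a,b)$ be the class of $\langle a,db\rangle$ in $M=E/d\Omega^0_2$. The identities
$$\langle a,db\rangle+\langle b,da\rangle=d\langle a,b\rangle,$$
$$\langle[a,b],dz\rangle+\langle[b,z],da\rangle+\langle[z,a],db\rangle=d\langle[a,b],z\rangle$$
show that $[(a,p),(b,q)]=([a,b],\kappa(a,b))$ is a Lie bracket on $L_2^0\oplus M$. (This is the usual Kac–Moody central extension.)

Since $L_2^0$ is free, $x_i\mapsto(x_i,0)$ extends to a homomorphism $a\mapsto(a,\nu a)$. Thus $\nu[a,b]=\kappa(a,b)$. By (L), the forms $\langle a,db\rangle$ span $E$. So for every $\beta\in E$, the class of $\beta$ in $M$ is $\nu\mu\beta$, and $\mu\beta=0$ forces $\beta$ to be exact. ∎

**Lemma 3.** *The map $C:\mathrm{TAut}_2\to E$ is bijective, and*
$$\mu\,C(g)=g(x_1+x_2)-x_1-x_2 .$$

*Proof.* The formula $\mu\langle a,db\rangle=[a,b]$ shows that $\mu$ commutes with $u$ on $E$, and that $\mu\,c(u)=u.(x_1+x_2)$. Applying $\mu$ to (2) gives $\mu\,C(e^u)=(e^u-1)(x_1+x_2)$.

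By (L), $\gamma(u)=\sum\langle dx_i,u_i\rangle$ is a bijection from $(L_2^0)^2$ to $E$. The Leibniz rule gives $c=(d\varepsilon-1)\gamma$. In weight $m\ge2$ we have $(d\varepsilon)^2=m\,d\varepsilon$, so $d\varepsilon-1$ is invertible. Hence $c$ is bijective.

Let $u^{(m)}$ be the weight $m$ part of $u$. The weight $m+1$ part of $C(e^u)$ is $c(u^{(m)})$ plus an expression in $u^{(1)},\dots,u^{(m-1)}$. So $C(e^u)=\beta$ has a unique solution for every $\beta\in E$, found weight by weight. ∎

## 4. Proof of part (a)

We first check the classical identities.

**Lemma 4.** *We have $d\,\mathrm{CS}=\langle F,F\rangle$ and $d\,\mathrm{WZ}=\Delta\mathrm{CS}$. The form $\Delta\mathrm{WZ}=\langle dx_1,dx_2\rangle+\cdots$ is closed and $A$-free.*

*Proof.* The Jacobi identity gives $\langle[A,A],[A,A]\rangle=0$. Hence
$$d\,\mathrm{CS}=\langle dA,dA\rangle+\langle dA,[A,A]\rangle=\langle F,F\rangle.$$
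Put $T=e^{\operatorname{ad}x_1}$. Then $\Delta_0A=T^{-1}(A+\theta_1)$, $\Delta_0F=T^{-1}F$ and $d\theta_1=\frac12[\theta_1,\theta_1]$. Therefore
$$\Delta\mathrm{CS}=\langle\theta_1,F\rangle-\tfrac12\langle\theta_1,[A,A]\rangle-\tfrac12\langle A,[\theta_1,\theta_1]\rangle-\eta=d\langle A,\theta_1\rangle-\eta .$$
The left side is closed, since $\Delta\langle F,F\rangle=0$. So $\eta$ is closed, $\eta=dh\eta$, and $d\,\mathrm{WZ}=\Delta\mathrm{CS}$. It follows that $d\Delta\mathrm{WZ}=0$. Finally,
$$\Delta\langle A,\theta_1\rangle=\langle A+\theta_1,T\theta_2\rangle-\langle A,\theta_1+T\theta_2\rangle+\langle A,\theta_1\rangle=\langle\theta_1,T\theta_2\rangle,$$
while $\Delta h\eta$ is $A$-free and has weight at least $3$. ∎

The next statement is the key step. The Campbell–Hausdorff series enters as the coboundary of $x_1\in L_1^0$:
$$\Delta x_1=x_1+x_2-\log(e^{x_1}e^{x_2}).$$

**Proposition 5.** *The solutions $\beta\in\Omega^1_2$ of $d\beta=\frac12\Delta\mathrm{WZ}$ are exactly the forms $C(g)$ with $g\in S$.*

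*Proof.* Apply $\mu$ to $d\,\mathrm{WZ}=\Delta\mathrm{CS}$. By Lemma 1 this gives $-d\mu\mathrm{WZ}=d\Delta A$, where $A$ is viewed in $L_0$. By (P),
$$\mu\mathrm{WZ}+\Delta A\in dL_1^0=k\,dx_1 .$$
Both summands have weight one part $dx_1$. For the first, this is because $\mathrm{WZ}=\langle A,dx_1\rangle+\cdots$ and $\mu\langle A,dx_1\rangle=dx_1-[A,x_1]$. Hence
$$\mu\mathrm{WZ}=2\,dx_1-\Delta A,\qquad\text{and so}\qquad \mu\Delta\mathrm{WZ}=2\,d\Delta x_1 .$$

By Lemma 4, the form $\beta_0=\frac12h\Delta\mathrm{WZ}$ is a solution and lies in $E$. We have $d\mu\beta_0=-\mu\, d\beta_0=-d\Delta x_1$. Since $d$ is injective in degree $0$,
$$\mu\beta_0=-\Delta x_1=\log(e^{x_1}e^{x_2})-x_1-x_2 .$$

By (P), the set of all solutions is $\beta_0+d\Omega_2^0$. By Lemma 2, this is $\{\beta\in E:\mu\beta=\mu\beta_0\}$. By Lemma 3, that set is $C(S)$. ∎

*Proof of (a).* We solve (1) from left to right, using (P) and Lemma 4.

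The space $\Omega_0^2$ is spanned by $\langle A,A\rangle$, which is zero by graded symmetry. So the first equation says $\omega_3=\frac12\mathrm{CS}$.

By (L), the space $\Omega_1^1$ is spanned by $\langle A,x_1\rangle$ and the closed form $\langle dx_1,x_1\rangle$. So the second equation says $\omega_2=\frac12\mathrm{WZ}+s\,d\langle A,x_1\rangle$. The scalar $s$ is unique, since $d\langle A,x_1\rangle=\langle dA,x_1\rangle-\langle A,dx_1\rangle\neq0$.

Write $\omega_1=-\beta-s\,\Delta\langle A,x_1\rangle$. The third equation says $d\beta=\frac12\Delta\mathrm{WZ}$. By Proposition 5 and Lemma 3, this means $\beta=C(g)$ for a unique $g\in S$.

Now $\Delta\omega_1=-\Delta\beta$ is closed, so the fourth equation has the unique solution $\omega_0=-h\Delta\beta$. The fifth follows from $d\Delta\omega_0=\Delta^2\omega_1=0$. ∎

## 5. Proof of part (b)

Write $\Delta=\delta+(\text{terms that raise weight})$. On $A$-free elements, $\delta=\sum(-1)^i\delta_i$ is obtained by replacing $\log(e^{x_j}e^{x_{j+1}})$ with $x_j+x_{j+1}$.

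**Lemma 6.** *In weight $m$, the complexes $(\Omega^0_\bullet,\delta)$ and $(L^0_\bullet,\delta)$ are exact at every index $n\ne m$.*

*Proof.* Let $V_n$ be the span of $x_1,\dots,x_n$. By polarization, the weight $m$ part of either complex is $P\otimes_{\mathfrak S_m}V_\bullet^{\otimes m}$, where $P$ is the multilinear part in $m$ variables.

The $n$-simplices of the simplicial interval $I$ are the words $0^j1^{n+1-j}$. Those outside $\partial I$ have $1\le j\le n$. Identify $x_j$ with the indicator function of the $j$-th word. Then $\delta_i$ is pullback along the $i$-th face map.

So $V_\bullet^{\otimes m}$ is the simplicial cochain complex of the pair $(I^m,\partial I^m)$, whose cohomology lies in degree $m$. Finally, $P\otimes_{\mathfrak S_m}(-)$ is exact in characteristic zero. ∎

Put $\varphi=\langle x_1,[x_2,x_3]\rangle$, which is nonzero by (L). In degree $0$ the expression $\langle a,[b,z]\rangle$ is alternating. So the weight three part of $\Omega^0_3$ is $k\varphi$, and that of $\Omega_2^0$ is zero.

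**Lemma 7.** *A $\Delta$-cocycle $\psi\in\Omega_3^0$ is a coboundary if and only if its weight three part vanishes.*

*Proof.* For $f\in\Omega_2^0$, only the weight two part of $f$ can contribute to the weight three part of $\Delta f$. The forms $\langle x_j,x_j\rangle$ contribute nothing, since each $\Delta_i\langle x_j,x_j\rangle$ involves at most two variables. The form $\langle x_1,x_2\rangle$ contributes $-\frac12\varphi+\frac12\varphi=0$.

Conversely, suppose $\psi\neq0$ has no weight three part. Its lowest term is a $\delta$-cocycle of some weight $m\ne3$. By Lemma 6, this term equals $\delta f$ with $f$ of weight $m$. Then $\psi-\Delta f$ is a cocycle with no weight three part, and it starts in higher weight. Iterating, we obtain a convergent series whose coboundary is $\psi$. ∎

*Proof of (b).* We have $\omega_0=-h\Delta\beta$, where $d\beta=\frac12\Delta\mathrm{WZ}=\frac12\langle dx_1,dx_2\rangle+\cdots$. Adding $df$ to $\beta$ changes $\omega_0$ by $-\Delta f$. So $[\omega_0]$ is the same for all primitives, and we may take
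$$\beta=\tfrac12\langle x_1,dx_2\rangle+\beta^{(3)}+\cdots,$$
with $\beta^{(3)}$ of weight three. Since $\delta\langle x_1,dx_2\rangle=0$,
$$\Delta\beta=\tfrac14\langle x_1,d[x_2,x_3]\rangle-\tfrac14\langle[x_1,x_2],dx_3\rangle+\delta\beta^{(3)}+\cdots .$$
The derivation $\varepsilon$ commutes with linear substitutions of the $x_i$. Hence $\varepsilon\delta\beta^{(3)}=\delta\varepsilon\beta^{(3)}=0$, because $\Omega_2^0$ has no weight three part. As $h=\varepsilon/3$ in weight three,
$$\omega_0=-\tfrac13\left(\tfrac24-\tfrac14\right)\varphi+\cdots=-\tfrac1{12}\varphi+\cdots .$$
So $-12\,\omega_0$ is a cocycle with leading term $\varphi$. By Lemma 7, taking the coefficient of $\varphi$ is therefore an isomorphism $H^3(\Omega^0_\bullet,\Delta)\to k$. It sends every $[\phi]$ to $1$ and $[\omega_0]$ to $-\frac1{12}$. ∎

This completes the proof of the theorem.

## 6. A complement

The two main intermediate results of [1] were not used above. They now follow quickly.

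**Corollary.**

1. *If $\omega_1\in\Omega_2^1$ and $d\Delta\omega_1=0$, then $\omega_1$ extends uniquely to $\omega=\omega_3+\omega_2+\omega_1+\omega_0$ with $D\omega\in k\langle F,F\rangle$.*
2. *$C$ maps $S$ bijectively onto the set of $\beta\in E$ such that $\Delta\beta=d\psi$ with $[\psi]=\frac1{12}[\phi]$.*

*Proof.* Since $\delta L_1^0=0$, Lemma 6 shows that the kernel of $\delta$ on $L^0_2$ lies in $k[x_1,x_2]$. Comparing lowest terms, any operator $\delta+(\text{terms that raise weight})$ on $L_2^0$ has kernel of dimension at most one.

This applies to $\Delta$. It also applies to the operator $\Delta'$ obtained by replacing $\Delta_0$ with $e^{\operatorname{ad}x_1}\Delta_0$, which satisfies $\Delta\langle A,a\rangle\equiv\langle A,\Delta'a\rangle$ modulo $A$-free forms.

The 1-form $\Delta\omega_1$ is exact, hence $A$-free. So the coefficient of $A$ in $\omega_1$ lies in $\ker\Delta'$. So does the coefficient of $A$ in $\Delta\langle A,x_1\rangle$, which is $\frac12[x_1,x_2]+\cdots\ne0$. Thus $\omega_1=-\beta-s\Delta\langle A,x_1\rangle$ for unique $s\in k$ and $\beta\in E$.

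Since $\Delta\beta$ is exact, $\Delta\mu\beta=0$. Hence $\mu\beta=-\lambda\Delta x_1=\lambda\mu\beta_0$ for a unique $\lambda\in k$. By Lemma 2, $\beta-\lambda\beta_0$ is exact, so $d\beta=\frac\lambda2\Delta\mathrm{WZ}$. Solving (1) from left to right as in §4, with $\frac\lambda2$ in place of $\frac12$, gives the first claim. It also gives $[\omega_0]=-\frac\lambda{12}[\phi]$, by part (b).

For the second claim, take $\omega_1=-\beta$, so that $\omega_0=-\psi$. The condition on $[\psi]$ says $\lambda=1$. By Proposition 5 this means $\beta\in C(S)$, and $C$ is injective by Lemma 3. ∎

## References

[1] A. Alekseev, F. Naef, X. Xu, C. Zhu, *Chern–Simons, Wess–Zumino and other cocycles from Kashiwara–Vergne and associators*, Lett. Math. Phys. 108 (2018); arXiv:1702.08857.

[2] A. Alekseev, E. Meinrenken, *Poisson geometry and the Kashiwara–Vergne conjecture*, C. R. Math. Acad. Sci. Paris 335 (2002); arXiv:math/0209346.

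[3] A. Alekseev, C. Torossian, *The Kashiwara–Vergne conjecture and Drinfeld's associators*, Ann. of Math. 175 (2012); arXiv:0802.4300.

[4] W. Crawley-Boevey, P. Etingof, V. Ginzburg, *Noncommutative geometry and quiver algebras*, Adv. Math. 209 (2007); arXiv:math/0502301.

[5] V. G. Drinfeld, *On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$*, Leningrad Math. J. 2 (1991).

[6] M. Kontsevich, *Formal (non)commutative symplectic geometry*, in: The Gelfand Mathematical Seminars 1990–1992, Birkhäuser, 1993.

[7] F. Naef, *Poisson brackets in Kontsevich's "Lie World"*, arXiv:1608.08886.

[8] P. Ševera, T. Willwacher, *The cubical complex of a permutation group representation – or however you want to call it*, arXiv:1103.3283.
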